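\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\title{Zeros of the deformed exponential function outside a fixed disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sokal conjectured that for every complex $q$ with $0<|q|\le1$ the zeros of
$F(z;q)=\sum_{n\ge0}q^{n(n-1)/2}z^n/n!$ are simple and distinct in absolute value.
This is known for real $q$, for purely imaginary $q$ and for small $|q|$. We prove it for all $q$ and all zeros outside a disk whose radius does not depend on $q$.

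We deduce that $F$ has only simple zeros for all but finitely many $q$ in the closed unit disk, that the full conjecture holds in sectors around the coordinate axes, and that for all large $j$ the $j$th zero is holomorphic in $0<|q|<1$. We also disprove a related conjecture of Sokal on the signs of Taylor coefficients.
\end{abstract}

\noindent\emph{Keywords:} localization of zeros, deformed exponential function, saddle points.\\
\emph{Mathematics Subject Classification:} 30C15, 30D15, 30E15.

\section{Introduction}

The subject of this paper is the entire function
\[
F(z)=F(z;q)=\sum_{n=0}^\infty q^{n(n-1)/2}\frac{z^n}{n!},\qquad 0<|q|\le1,
\]
which satisfies $F'(z)=F(qz)$ and $F(0)=1$. Sokal~\cite{Sokal} proposed the following two statements for every such $q$.

\begin{conjecture}\label{cA}
The zeros of $F$ are simple.
\end{conjecture}
\begin{conjecture}\label{cB}
The zeros of $F$ are simple and distinct in absolute value.
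\end{conjecture}

Conjecture~\ref{cB} holds for positive $q$~\cite{MFB} and for negative $q$~\cite{D1}. Dyachenko~\cite{D2} proved it for purely imaginary $q$, by studying the $\alpha$-points of functions built from P\'olya frequency sequences. Sokal proved it for $|q|<0.207875$ (see \cite[Theorem~1]{Kuz}), and Eremenko~\cite{Er} for $|q|<0.39$.

The closest result to ours is also in~\cite{Er}. For each fixed $|q|<1$ the $j$th zero is asymptotic to $-jq^{1-j}$, so only finitely many zeros can violate the conjecture. That result gives no bound on their number as $|q|\to1$, and it does not apply to $|q|=1$. For the distribution of zeros in the latter case, see \cite{EO} and the work of Nassif and Littlewood cited there. Here we obtain one bound that is valid in the whole closed disk.

\paragraph*{Definitions.}
For $q\ne1$ the function $F$ has infinitely many zeros. Otherwise it would be a polynomial times $e^{az}$, and $F'(z)=F(qz)$ would force $a=0$. We list the zeros with multiplicities so that $|z_1|\le|z_2|\le\cdots$, and write $n(r)$ for their number in $|z|\le r$. A circle $|z|=r$ is called \emph{regular} if it carries at most one zero, counted with multiplicity. Thus Conjecture~\ref{cB} says that all circles are regular. We put
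\[
\Phi(z)=zF'(z)/F(z).
\]
Sections~\ref{s3}--\ref{s6} deal with sequences of parameters along which $r\to\infty$. The index of the sequence is suppressed, and $c,C$ denote positive constants independent of it.

\paragraph*{Results.}
Our main result is Theorem~\ref{main}: \emph{there is an absolute constant $R$ such that every circle of radius $r\ge R$ is regular for every $0<|q|\le1$.}

It has three consequences. There is an absolute constant $J$ such that $|z_j|<|q|\,|z_{j+1}|$ for all $j\ge J$ and all $q\neq1$ (Corollary~\ref{sep}); this is the separation that Sokal predicted for every $j$. Conjecture~\ref{cB} holds for all zeros when $q$ lies in certain sectors around the coordinate axes (Corollary~\ref{sectors}), which extends the results of \cite{D1,D2}. Conjecture~\ref{cA} holds with at most finitely many exceptional values of $q$ (Theorem~\ref{finite}).

The last section treats two conjectures of Sokal on the expansion of $z_j$ in powers of $q$. For all large $j$ we prove the first and disprove the second.

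We do not prove Conjectures~\ref{cA} and~\ref{cB} in full. The zeros in $|z|<R$ remain untreated for general $q$, and our compactness argument gives no numerical value of $R$.

The proof rests on Lemma~\ref{wind}, which reduces regularity to a sign condition at the points where $\Phi$ is negative. We verify this condition by approximating $q$ with a root of unity that depends on $r$. Near $q=-1$ we use instead an identity for the squared absolute value, and near $q=1$ we use the Airy function. Comparison of $F$ with a theta function is the idea of~\cite{Er}, and Section~\ref{s5} starts from the splitting into even and odd parts used in \cite{D1,D2}.

\section{Connection between the logarithmic derivative and absolute values of zeros}

\begin{lemma}\label{wind}
Let $q\ne1$. Suppose that $\Re z\Phi'(z)<0$ at every point $z$ such that $\bigl||z|-r\bigr|<1$ and $-\infty<\Phi(z)<0$. Then the circle $|z|=r$ is regular.
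\end{lemma}

\begin{proof}
Take a circle $|z|=\rho$, with $\rho$ close to $r$, that is free of zeros and poles of $\Phi(z)=zF(qz)/F(z)$. The winding number of $\Phi$ along it is $1+n(|q|\rho)-n(\rho)$. Wherever $\Phi<0$, the angular derivative of $\arg\Phi$ is $\Re(z\Phi'/\Phi)>0$. Hence the winding number equals the number of points of the circle at which $\Phi<0$.

If $|q|<1$, we obtain $n(\rho)-n(|q|\rho)\le1$, and it suffices to take $\rho$ slightly larger than $r$.

If $|q|=1$, there is exactly one point with $\Phi<0$ on the circle $|z|=\rho$. Near a zero $z_0$ of multiplicity $\mu$ we have $\Phi(z)\sim\mu z_0/(z-z_0)$, so an arc on which $\Phi<0$ leaves $z_0$ in the direction of the origin. Taking $\rho$ slightly smaller than $r$, we see that $|z|=r$ cannot carry two distinct zeros. A multiple zero $z_0$ is impossible too, because $qz_0$ would be another zero on the same circle.
\end{proof}

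The next bound is a known consequence of Penrose's tree-graph inequality (cf.~\cite{SS}). We give a direct proof.

\begin{lemma}\label{free}
The function $F$ has no zeros in the disk $|1-q|\,|z|<1/e$.
\end{lemma}

\begin{proof}
In a zero-free disk centred at the origin, $\phi=F'/F$ satisfies $\phi(z)=\exp\bigl(-\int_{qz}^z\phi\bigr)$. So $M(r)=\max_{|z|\le r}|\phi|$ satisfies $M(0)=1$ and $M(r)\le\exp(|1-q|\,rM(r))$. It therefore cannot reach the value $e$ while $|1-q|r<1/e$.
\end{proof}

\section{Saddle points in the right half-plane}\label{s3}

Let $|q|\ge1/5$ and $r=|z|\to\infty$. Write $q=e^{-\sigma-i\theta}$, and define $N>0$ and $h$ by
\[
\log N+\sigma N=\log r+\sigma,\qquad h=\sigma+1/N.
\]
Then $N\to\infty$, and $h<2$ eventually. The lattice generated by $h+i\theta$ and $2\pi i$ has covolume $2\pi h$. By Minkowski's theorem it contains a primitive vector $m(h+i\theta)-2\pi il$ of squared length at most $8h<4\pi^2$, and we may take $m\ge1$. Thus, for a primitive $m$th root of unity $\omega$,
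\begin{equation}\label{frame}
q=\omega e^{-t},\qquad \Re t=\sigma,\qquad m^2|T|^2\le8h,\quad\text{where } T=t+1/N.
\end{equation}
What follows applies to any representation~\eqref{frame}. Put $\Lambda=1/(m|T|)$. Since $|T|\ge h\ge1/N$,
\begin{equation}\label{scales}
|T|\Lambda^2\ge h\Lambda^2\ge1/8,\qquad m\le\sqrt{8N},\qquad |T|/h\le\sqrt{8N}.
\end{equation}

Choose a real $\beta$ with $e^{im\beta}=\omega^{m(m-1)/2}$. The sequence $\omega^{n(n-1)/2}e^{-in\beta}$ has period $m$, and its $m$ translates are pairwise orthogonal. So all its Fourier coefficients have absolute value $m^{-1/2}$. Setting $x=\log z+t+i\beta$ and $\lambda=n+\frac12$, we obtain $F(z)=m^{-1/2}e^{t/8-x/2}G(x)$, where
\[
G(x)=\sum_{\lambda=\frac12,\frac32,\dots}A(\lambda)\sum_{k=0}^{m-1}e_ke^{2\pi ik\lambda/m},
\qquad A(\lambda)=\frac{e^{\lambda x-t\lambda^2/2}}{\Gamma(\lambda+\frac12)},\qquad |e_k|=1.
\]
We extend $e_k$ to all integers by $e_{k+m}=-e_k$. Note that
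\begin{equation}\label{PhiG}
\Phi=G'/G-\tfrac12,\qquad z\Phi'=(G'/G)'.
\end{equation}

Put $y_k=\Im x+2\pi k/m$ and $y_*=N\Im t$. Since $\beta$ may be changed by multiples of $2\pi/m$, we assume that $y_0\le y_*<y_1$. By Stirling's formula, for $\Re\lambda\ge0$,
\[
A(\lambda)e^{2\pi ik\lambda/m}=\frac{e^{f_{y_k}(\lambda)}}{\sqrt{2\pi}}\Bigl(1+O\Bigl(\frac1{1+|\lambda|}\Bigr)\Bigr),
\qquad f_y(\lambda)=\lambda(\Re x+iy+1-\log\lambda)-\frac{t\lambda^2}2.
\]
Let $\nu(y)$ be the saddle point of $f_y$ given by $\log\nu+t\nu=\Re x+iy$ and $\nu(y_*)=N$, continued as long as $\Re\nu>0$. Put $S=f_y(\nu)=\nu+t\nu^2/2$ and $u=\Re S$. Then
\begin{equation}\label{ode}
\nu'=\frac{i}{t+1/\nu},\qquad u'=-\Im\nu,\qquad u''=-\Re\frac1{t+1/\nu}<0,
\end{equation}
so $u$ has its maximum at $y_*$.

\begin{definition}
An interval $I=[y_-,y_+]$ containing $y_*$ is \emph{admissible} if $\Re\nu\ge cN$ and $|\nu|\le CN$ on $I$, if $\pm\Im\nu(y_\pm)\ge1$ and $u(y_\pm)\ge0$, and if $u(y_k)\ge\max u(y_\pm)+c\sqrt N$ for some $y_k\in I$.
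\end{definition}

For $y_k\in I$ we write
\[
\nu_k=\nu(y_k),\quad T_k=t+\frac1{\nu_k},\quad \mu_k=\frac{\nu_k-N}{\Lambda},\quad
b_k=e_kT_k^{-1/2}e^{S(y_k)},\quad b=\max_k|b_k|.
\]

\begin{lemma}\label{rep}
If $I$ is admissible, then $G_j=\Lambda^{-j}(\partial_x-N)^jG$ satisfies
\[
G_j=\sum_{y_k\in I}b_k\Bigl(\mu_k^j+\frac{\delta_{j2}}{T_k\Lambda^2}\Bigr)+o(b)=O(b),\qquad j=0,1,2.
\]
\end{lemma}

\begin{proof}
On $I$ we have $\Re(t+1/\nu)\ge ch$ and $|t+1/\nu|\asymp|T|$. By \eqref{scales} and \eqref{ode} this gives $-u''\ge cm^2$. Hence $|b_k|\le Ce^{-ck^2}b$ and $|\mu_k|\le C(1+|k|)$, and the sum is $O(b)$. As $0\le u\le CN^2$, it has $O(N)$ terms.

For $y\in I$, let the path $\Gamma_y$ go from $0$ to $i\Im\nu(y)$ and then horizontally to $+\infty$. On its horizontal part $\lambda=\nu+s$, the function $\Re f_y$ has second derivative $-\sigma-\Re(1/\lambda)$. This is nonpositive everywhere and is at most $-ch$ for $|s|\le cN$. Therefore
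\begin{equation}\label{decay}
\Re f_y(\nu+s)\le u(y)-ch\min(s^2,N|s|).
\end{equation}
On the vertical part, $\Re f_y(i\eta)=-y\eta+\pi|\eta|/2+\sigma\eta^2/2$ is convex. It is thus at most $\max(0,u(y)-cN)$ there.

Introduce the kernels
\[
Q_K(\lambda)=\frac1{1+e^{2\pi i\lambda}}\sum_{k=K}^{K+m-1}e_ke^{2\pi ik\lambda/m},
\qquad\text{so that}\qquad Q_K-Q_{K+1}=e_Ke^{2\pi iK\lambda/m}.
\]
Suppose that $y_k\in I$ exactly for $K\le k<L$. The residue theorem gives
\[
G=\sum_{k=K}^{L-1}e_k\int_{\Gamma_{y_k}}Ae^{2\pi ik\lambda/m}\,d\lambda
+\int_{\Gamma_{y_+}}AQ_L\,d\lambda-\int_{\Gamma_{y_-}}AQ_K\,d\lambda .
\]
For $G_j$ the integrands acquire the factor $((\lambda-N)/\Lambda)^j$.

On $\Gamma_{y_+}$ we have $\Im\lambda\ge0$ and $|1+e^{2\pi i\lambda}|\ge c$. Hence $|AQ_L|\le Cm\,|e^{f_{y_L}}|\le Cm\,|e^{f_{y_+}}|$. In the same way, $|AQ_K|\le Cm\,|e^{f_{y_{K-1}}}|\le Cm\,|e^{f_{y_-}}|$ on $\Gamma_{y_-}$. The last two integrals are therefore $O(N^Ce^{\max u(y_\pm)})=o(b)$.

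By the same bounds, the remaining integrals contribute $o(b)$ in total outside the segments $\lambda=\nu_k+s$, $|s|\le h^{-1/2}\log N$. On such a segment $f'''=O(N^{-2})$, so
\[
Ae^{2\pi ik\lambda/m}=(2\pi)^{-1/2}e^{S(y_k)-T_ks^2/2}\bigl(1+O(N^{-1/2}\log^3N)\bigr),
\qquad |s|/\Lambda\le3\log N.
\]
The Gaussian integrals give the stated main terms. The error in the $k$th of them is
\[
O\bigl(e^{u(y_k)}h^{-1/2}N^{-1/2}(1+|\mu_k|)^2\log^6N\bigr).
\]
By \eqref{scales}, $h^{-1/2}\le CN^{1/4}|T_k|^{-1/2}$, so these errors add up to $o(b)$.
\end{proof}

When $tN$ stays bounded, admissible intervals come from the following limiting curve.

\begin{lemma}\label{range}
Let $\Re\tau\ge0$, and let $p(y)$ solve $\log p+\tau p=\Re\tau+iy$ with $p(\Im\tau)=1$. Let $(\eta_-,\eta_+)$ be the largest interval containing $\Im\tau$ on which $\Re p>0$ and $v=\Re(p+\tau p^2/2)>0$. Then $v$ tends to $0$ at both ends, and $\eta_+-\eta_-\ge\pi$. Equality is possible only if $|\tau|e^{\Re\tau}\le1/e$.
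\end{lemma}

\begin{proof}
As in \eqref{ode}, $v'=-\Im p$ and $v''<0$, so the interval is bounded. The equation keeps $p$ away from $0$ and $\infty$. Hence $p$ has limits $p_\pm$ at the ends, and $\pm\Im p_\pm>0$. Since $v\le0$ for imaginary $p$, we have $v=0$ at both ends.

Put $W=\tau p$ and $s=p(1+W/2)$, so that $(1+W)^2=1+2\tau s$. While $\Re s>0$, the product $\tau s$ cannot be negative, and so $\Re(1+W)$ cannot vanish. Thus $\Re W\ge-1$ up to the ends.

At the upper end $s$ is imaginary and $\arg p>0$, whence $\arg p+\arg(2+W)=\pi/2$. It follows that $\Im W\ge0$ and
\[
\eta_+=\arg p+\Im W=\frac\pi2+\Im W-\arg(2+W)\ge\frac\pi2 .
\]
Equality requires $W$ to be real and $p$ to be imaginary. Similarly $\eta_-\le-\pi/2$. If both equalities hold, then one of the real numbers $\tau p_\pm$ lies in $[-1,0]$. For this number $W$ we have $|\tau|e^{\Re\tau}=|We^W|\le1/e$.
\end{proof}

If $m$ is fixed and $tN\to\tau$, then $\nu/N\to p$ and $u/N\to v$ locally uniformly on $(\eta_-,\eta_+)$. If moreover $\eta_+-\eta_->2\pi/m$, then $I=\{v\ge\delta\}$ is admissible for small $\delta>0$, because $\{v\ge2\delta\}$ contains one of the points $y_k$. In this situation $-u''\ge cN$, so only $k=0$ and $k=1$ matter in Lemma~\ref{rep}. With $p_k=\nu_k/N$ it becomes
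\begin{equation}\label{two}
N^{-j}G^{(j)}=b_0p_0^j+b_1p_1^j+o(b),\qquad j=0,1,2,
\end{equation}
where a term is omitted if $y_k\notin I$.

\section{Location of zeros for $q$ away from $\pm1$}

\begin{theorem}\label{bulk}
Let $|q|\ge1/5$, $r=|z|\to\infty$, $r|1-q|\to\infty$ and $\liminf r|1+q|>1/e$. If $-\infty<\Phi(z)<0$, then eventually $\Re z\Phi'(z)<0$.
\end{theorem}

\begin{proof}
By passing to subsequences, it is enough to consider two cases.

\emph{First, let $\Lambda/N\to0$.} Put $\delta=\max\{(\Lambda/N)^{1/2},N^{-1/4}\}\to0$ and $I=\{y:|y-y_*|\le\delta N|T|\}$. As long as $|\nu-N|\le2\delta N$, we have
\[
t+1/\nu=T(1+O(\delta)),\qquad \Re(t+1/\nu)=h(1+O(\delta)).
\]
By \eqref{ode} this persists on the whole of $I$, and there $-u''\sim h/|T|^2\ge m^2/8$. Consequently
\[
u(y_*)-u(y_\pm)\sim\tfrac12h\delta^2N^2\ge\tfrac12\sqrt N,\qquad
\pm\Im\nu(y_\pm)\sim\delta Nh/|T|\ge cN^{1/4}.
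\]
Also $u(y_*)\ge hN^2/2$, the points $y_0,y_1$ lie in $I$, and $u(y_*)-u(y_0)=O(h\Lambda^2)=o(h\delta^2N^2)$. Hence $I$ is admissible. Since $e^{\pi^2/4}>10$, the bound on $u''$ gives eventually
\begin{equation}\label{dom}
|b_{1+l}|\le10^{-l^2}|b_1|,\qquad |b_{-l}|\le10^{-l^2}|b_0|\qquad(l\ge1).
\end{equation}
Moreover, $\mu_k=\mu_0+k\mu+o(1+|k|)$, where $\mu=2\pi i/(mT\Lambda)$ has absolute value $2\pi$.

By \eqref{PhiG}, the ratio $G_1/G_0=(\Phi+\frac12-N)/\Lambda$ is real and tends to $-\infty$. Since $G_1=O(b)$, we get $G_0=o(b)$, that is, $\sum b_k=o(b)$. Therefore
\[
G_1=\mu\sum kb_k+o(b)=\mu\sum(k-1)b_k+o(b).
\]
By \eqref{dom}, $b$ equals $|b_1|$ or $|b_0|$. The first or the second sum, respectively, then exceeds $b/2$ in absolute value. Thus $G_0G_2/G_1^2\to0$, and
\[
z\Phi'=\Lambda^2\Bigl(\frac{G_2}{G_0}-\frac{G_1^2}{G_0^2}\Bigr)=-\Lambda^2\Bigl(\frac{G_1}{G_0}\Bigr)^2(1+o(1))
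\]
has negative real part.

\emph{Next, let $\Lambda\ge cN$.} Then $m$ and $tN$ are bounded, so we may assume that $\omega$ is fixed and $tN\to\tau$. In this case $r|q-\omega|\to|\tau|e^{\Re\tau}$. The hypotheses exclude $m=1$, and for $m=2$ they give $|\tau|e^{\Re\tau}>1/e$. By Lemma~\ref{range}, $\eta_+-\eta_->2\pi/m$, so \eqref{two} holds.

The number $s=-G'/(NG)$ is real and exceeds $-1/(2N)$, and
\[
b_0(p_0+s)+b_1(p_1+s)=o\bigl((1+|s|)b\bigr).
\]
Since $\Re p_k\ge c$ and $|p_k|\le C$, both terms must be present, and $|b_0|\asymp|b_1|$. By \eqref{ode}, $\Im p_0\le0\le\Im p_1$ and $\Im(p_1-p_0)\ge c$. Now \eqref{two} shows that both $GG''-G'^2$ and $-(G'-\nu_0G)(G'-\nu_1G)$ are equal to $N^2b_0b_1(p_0-p_1)^2(1+o(1))$. Hence
\[
z\Phi'=-N^2(s+p_0)(s+p_1)(1+o(1)).
\]
The arguments of $s+p_0$ and $s+p_1$ have opposite signs and are at most $\pi/2-c$ in absolute value. So $\Re z\Phi'<0$.
\end{proof}

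\section{Location of zeros for $q$ close to $-1$}\label{s5}

\begin{theorem}\label{minus}
If $r\to\infty$ and $r|1+q|\le2/5$, then the circle $|z|=r$ is eventually regular.
\end{theorem}

\begin{proof}
Write $q=-e^{-t}$ with $t=\sigma+i\alpha\to0$. By conjugation we may assume that $\alpha\ge0$. Since $(-1)^{n(n-1)/2}=\frac{1-i}2i^n+\frac{1+i}2(-i)^n$,
\[
F(z)=\tfrac{1-i}{2}\bigl(E(w)+iE(-w)\bigr),\qquad
E(w)=\sum_{n=0}^\infty e^{-tn^2/2}\frac{w^n}{n!},\qquad w=ize^{t/2}.
\]
Put $\rho=|w|$, so that $\rho|t|\le0.41$ eventually, and let $D(y)=|E(\rho e^{iy})|^2-|E(-\rho e^{iy})|^2$. Collecting the terms of $E\overline E$ of total degree $s$ gives
\[
D(y)=2\sum_{s\text{ odd}}\frac{(2\rho)^s}{s!}e^{-\sigma s^2/4}H_s\Bigl(y-\frac{\alpha s}2\Bigr),\qquad
H_s(y)=2^{-s}\sum_{n=0}^s\binom sn e^{-\sigma(2n-s)^2/4+i(2n-s)y}.
\]
The function $H_s$ solves the heat equation $\partial_\sigma H=\frac14H''$ with initial value $\cos^sy$. It is even, and $H_s'$ vanishes at $0$ and $\pi$. For odd $s$ the maximum principle gives $H_s'\le0$ on $[0,\pi]$. As $H_s(\pi/2)=0$, we also have $H_s\ge0$ on $[-\pi/2,\pi/2]$.

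The terms with $s|t|>2.4$, and their derivatives, are bounded by $2s(2e\rho/s)^s\le2s(0.93)^s$. Their total contribution is therefore $o(1)$. In the other terms $0\le\alpha s/2\le1.2$. So these terms are nonnegative on $[-0.3,1.5]$ and nonincreasing on $[1.5,\pi-0.3]$. The first of them is $4\rho e^{-\sigma/2}\cos(y-\alpha/2)$, and it outweighs the $o(1)$. Thus $D>0$ on the first interval and $D'<0$ on the second.

Since $D(y+\pi)=-D(y)$, the function $D$ has exactly two zeros per period. They are simple and differ by $\pi$.

Every zero of $F$ on the circle gives a zero of $D$, and a multiple zero of $F$ gives a multiple zero of $D$. If both $z$ and $-z$ were zeros of $F$, then $E(w)=E(-w)=0$, and again $D$ would have a multiple zero.
\end{proof}

\section{Location of zeros for $q$ close to $1$}\label{s6}

Write $q=e^{-t}$ with $t=\varepsilon\kappa$, where $\varepsilon=|t|>0$, $\kappa=e^{i\gamma}$ and $|\gamma|\le\pi/2$. We replace $z$ by $\zeta=\log(-\varepsilon ze^t)\in\mathbb C/2\pi i\mathbb Z$. For fixed $\kappa_0=e^{i\gamma_0}$, let $Z$ be the set of finite limits of zeros of $F$ along sequences with $\varepsilon\to0$ and $\kappa\to\kappa_0$. This set is closed, and by Lemma~\ref{free} it lies in $\Re\zeta\ge-1$.

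\begin{lemma}\label{local}
Near each $\zeta_0\in Z$, the set $Z$ is the graph of a continuous function of $\Re\zeta$. This function is defined on both sides of $\Re\zeta_0$ unless $\zeta_0=-1-i\gamma_0$. For small $\varepsilon$ and $\kappa$ close to $\kappa_0$, the zeros of $F$ near $\zeta_0$ are simple and have distinct real parts.
\end{lemma}

\begin{proof}
\emph{The integral.} The terms of $F$ are the residues of $-\Gamma(-n)(-z)^nq^{n(n-1)/2}$ at the nonnegative integers $n$. Put $n=\nu/\varepsilon-\frac12$. By Stirling's formula, up to a zero-free factor independent of $\nu$, this function equals $e^{g(\nu)/\varepsilon}(1+O(\varepsilon))$ on compact subsets of $\mathbb C\setminus[0,\infty)$, where
\[
g(\nu)=\nu\bigl(\zeta+1-\log(-\nu)\bigr)-\kappa\nu^2/2 .
\]
The real part $U=\Re g$ extends continuously to $\mathbb C$. The bound $O(e^{U/\varepsilon})$ holds for the residues, and for the function itself when $n$ stays at distance $1/4$ from the poles.

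For the moment fix $\zeta=\zeta_0$ and $\kappa=\kappa_0$. Near the positive axis, $U$ is a harmonic function minus $\pi|\Im\nu|$. Hence $U$ is superharmonic in $\mathbb C$. On $[0,\infty)$ it is strictly concave, with maximum at the point $M$ given by $\log M+M\cos\gamma=\Re\zeta$. We choose the representative of $\zeta$ for which $|\Im\zeta-M\sin\gamma|\le\pi$.

Equality cannot hold here. Indeed, in the notation of Section~\ref{s3} with $m=1$, it would mean that some $y_k$ satisfies $y_k-y_*\to0$. A short fixed interval around $y_*$ would then be admissible, and Lemma~\ref{rep} would give $G\sim b_k\neq0$, contrary to $\zeta_0\in Z$.

So $|\Im\zeta-M\sin\gamma|<\pi$, which makes $M$ a strict local maximum of $U$. On either side of the cut, $-g'=\log(-\nu)+\kappa\nu-\zeta$ has increasing real part, which vanishes at $M$. Its imaginary part at $M$ is negative on the upper side and positive on the lower side. Thus $\arg g'$ gains $2\pi$ along the two sides of the cut, and another $2\pi$ along a large circle. Hence $g$ has exactly two saddle points, counted with multiplicity. They coincide only for $\zeta=-1-i\gamma$, at $\nu=-1/\kappa$.

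\emph{The contour.} We use three properties of the sets $\{U>\ell\}$.
\begin{enumerate}
\item[(i)] Only the component containing $M$ can be bounded. The other components miss $[0,\infty)$, so $U$ is harmonic in them.
\item[(ii)] No closed curve in $\{U\ge\ell\}$ surrounds a point where $U<\ell$, by the minimum principle.
\item[(iii)] Outside a large disk, $\{U>\ell\}$ consists of two regions asymptotic to the sectors $\Re(\kappa\nu^2)<0$, because $g'=-\kappa\nu+O(\log|\nu|)$. In one of them $\Im\nu$ is unbounded above, and in the other it is unbounded below.
\end{enumerate}
Let $\ell_0$ be the infimum of the levels $\ell<U(M)$ for which the component containing $M$ is bounded. Let $K$ be this component at the level $\ell_0$. By (iii) it is bounded as well.

Near every point of $[0,\infty)$ other than $M$, the function $U$ is strictly monotone along horizontal lines. So $\partial K$ must contain a saddle point, for otherwise the level could be lowered. By (ii), $K$ is a Jordan domain, and it occupies just one ascending sector at each saddle point on $\partial K$.

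Push $\partial K$ slightly outwards, keeping these saddle points fixed. The new contour passes through each of them along the two descending sectors adjacent to $K$. We have $U<\ell_0$ on the rest of the contour and on the part of $[0,\infty)$ outside it. Consequently, for $(\zeta,\kappa)$ near $(\zeta_0,\kappa_0)$ and up to a zero-free factor, $F$ is the sum of the integrals over short arcs through these saddle points plus $O(e^{(\ell_0-c)/\varepsilon})$.

If $\partial K$ contains only one simple saddle point, Laplace's method shows that there are no zeros near $\zeta_0$. Two cases remain.

\emph{Two simple saddle points $\nu_1,\nu_2\in\partial K$.} We claim that $\Im\nu_1\ne\Im\nu_2$. Suppose that both points lie on a line $\nu=s+i\eta$. Their heights are equal, so $\partial_sU$ has a third zero between them. Now
\[
\partial_s^2U=-\cos\gamma-\frac{s}{s^2+\eta^2}.
\]
For $\eta=0$ this has at most one zero on the negative axis, which contradicts Rolle's theorem. For $\eta\ne0$ it has at most two zeros and is negative for $s>0$. Then $\nu_1$ and $\nu_2$ are nondegenerate global maxima of $U$ on the line.

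Hence $K$ lies on one side of the line. The components $K_1,K_2$ of $\{U>\ell_0\}$ that face $K$ across $\nu_1,\nu_2$ both lie on the other side. But they are unbounded by (i) and distinct by (ii), which contradicts (iii). This proves the claim.

Let $S_j(\zeta)=g(\nu_j(\zeta))$, so that $S_j'=\nu_j$. By Laplace's method, in a small disk around $\zeta_0$ the function $F$ is a zero-free multiple of $A_1e^{S_1/\varepsilon}+A_2e^{S_2/\varepsilon}$. Here the $A_j$ are holomorphic and tend uniformly to zero-free limits. The zeros of $F$ are therefore given by
\[
S_1-S_2+\varepsilon\log(-A_1/A_2)\in2\pi i\varepsilon\mathbb Z .
\]
The derivative of the left-hand side is close to the nonreal number $\nu_1-\nu_2$. So the zeros are simple and have distinct real parts. They accumulate exactly on the arc $\Re S_1=\Re S_2$, whose tangent is not vertical.

\emph{A double saddle point.} Here $\zeta_0=-1-i\gamma_0$. The point $-1-i\gamma$ satisfies $|\Im\zeta-M\sin\gamma|\le\pi/2+1/e<\pi$, so the contour above is available at this point for every $\gamma$. With $\nu=-(1+v)/\kappa$ we have
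\[
g=g(-1/\kappa)-\kappa^{-1}\bigl((\zeta+1+i\gamma)v+v^3/6+O(v^4)\bigr).
\]
We apply the theorem of Chester, Friedman and Ursell on two coalescing saddle points (\cite{CFU}, see also \cite[Ch.~9]{Olver}). It represents the integral over the short arc, uniformly near $\zeta_0$ and up to a zero-free factor, as
\begin{equation}\label{airy}
(1+O(\varepsilon))\Ai(-w)+O(\varepsilon^{1/3})\Ai'(-w),\qquad w=\varepsilon^{-2/3}\xi(\zeta).
\end{equation}
The map $\xi$ is conformal and vanishes at $-1-i\gamma$, where its derivative is $2^{1/3}e^{-2i(\gamma+k\pi)/3}$. The residue $k$ modulo $3$ is determined by the pair of descending sectors. In a small enough neighbourhood, \eqref{airy} also absorbs the exponentially small remainder, since $|\Ai(w)|+|\Ai'(w)|\ge c\exp(-|w|^{3/2})$.

The zeros $a_l$ of $\Ai(-w)$ are positive and simple, and $a_{l+1}-a_l\asymp a_l^{-1/2}$. Fix a small $\delta>0$. Outside the disks $|w-a_l|<\delta a_l^{-1/2}$, the asymptotics of the Airy function give
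\[
|\Ai'(-w)|\le C_\delta(1+|w|)^{1/2}|\Ai(-w)|.
\]
The quantity $\varepsilon^{1/3}(1+|w|)^{1/2}\le\varepsilon^{1/3}+|\xi|^{1/2}$ is small near $\zeta_0$. By Rouch\'e's theorem, $F$ has there exactly one zero in each of these disks and no other zeros. In particular, $Z$ is locally the arc $\xi\ge0$.

The same contour serves all nearby values of $\gamma$, so $k$ is locally constant, and hence constant, on $|\gamma|\le\pi/2$. For $\gamma=0$, only $k=0$ is compatible with $Z\subset\{\Re\zeta\ge-1\}$. So the arc leaves $\zeta_0$ at the angle $2\gamma_0/3\in[-\pi/3,\pi/3]$. When $\delta$ and the neighbourhood are small, the difference of any two zeros has nearly this direction, up to sign. Their real parts are therefore distinct.
\end{proof}

\begin{theorem}\label{plus}
If $r\to\infty$ and $r|1-q|$ is bounded, then the circle $|z|=r$ is eventually regular.
\end{theorem}

\begin{proof}
Otherwise, along a subsequence, $\kappa\to\kappa_0$ and two zeros with the same $\Re\zeta$ converge to points of $Z$. By Lemma~\ref{local} the two limits are distinct.

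Let $X\ge-1$ be the infimum of the real parts shared by two distinct points of $Z$. It is attained, because $Z$ is closed and is locally a graph. At least one of the two points with real part $X$ differs from $-1-i\gamma_0$. Its arc continues to the left, so $X>-1$. But then both arcs continue to the left, contrary to the choice of $X$.
\end{proof}

\section{Conclusions for the whole unit disk}

\begin{theorem}\label{main}
There is an absolute constant $R$ such that, for every $q$ with $0<|q|\le1$, each circle $|z|=r\ge R$ carries at most one zero of $F(z;q)$, counted with multiplicity.
\end{theorem}

\begin{proof}
Otherwise there is a sequence of irregular circles with $r\to\infty$. Conjecture~\ref{cB} holds for $|q|\le1/5$ by \cite[Theorem~1(d)]{Kuz}, so $|q|>1/5$. By Theorems~\ref{minus} and~\ref{plus}, we have $r|1-q|\to\infty$, and eventually $r|1+q|>2/5>1/e$. Lemma~\ref{wind} provides points $z$ with $\bigl||z|-r\bigr|<1$, $\Phi(z)<0$ and $\Re z\Phi'(z)\ge0$. This contradicts Theorem~\ref{bulk}.
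\end{proof}

Since $|F(z)|\le e^{|z|}$, Jensen's formula gives $n(R)\le eR$. Put $J=\lfloor eR\rfloor+1$ and
\[
w_j(q)=-q^{j-1}z_j(q)/j .
\]

\begin{corollary}\label{sep}
For $j\ge J$ the function $w_j$ is holomorphic and zero-free in $|q|<1$. Moreover, $|z_j|<|q|\,|z_{j+1}|$ for all $0<|q|\le1$, $q\ne1$.
\end{corollary}

\begin{proof}
For $j\ge J$ the zero $z_j$ is simple and alone on its circle, so it is holomorphic in $0<|q|<1$. Also $w_j\to1$ as $q\to0$, see~\cite{Kuz}. The function $z_j/(qz_{j+1})$ is thus holomorphic in $|q|<1$. It is bounded there by $1/|q|$ and equals $j/(j+1)$ at the origin. By the maximum principle, its absolute value is less than $1$. For $|q|=1$ the inequality is Theorem~\ref{main}.
\end{proof}

\begin{corollary}\label{sectors}
The set of $q$ for which Conjecture~\ref{cB} holds is relatively open in $\{0<|q|\le1\}$. In particular, there is $\delta>0$ such that the conjecture holds whenever $|\arg q^4|<\delta$.
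\end{corollary}

\begin{proof}
By Theorem~\ref{main}, only the zeros in $|z|\le R$ matter. By Hurwitz's theorem, the regularity of all circles $|z|=r\le R$ is an open condition on $q$; this includes the point $q=1$. The conjecture holds for $|q|\le1/5$, and on the compact set $\{q^4>0,\ 1/5\le|q|\le1\}$ by \cite{MFB,D1,D2}.
\end{proof}

\begin{theorem}\label{finite}
There are at most finitely many $q$ with $0<|q|\le1$ for which $F(z;q)$ has a multiple zero.
\end{theorem}

\begin{proof}
Since $|z_J|<|z_{J+1}|$, the discriminant $\Delta(q)=\prod_{i<j\le J}(z_i-z_j)^2$ is holomorphic in $0<|q|<1$. For $q\neq1$, a multiple zero occurs exactly when $\Delta(q)=0$. There are no multiple zeros for $q$ near $0$ or near $1$. So it remains to show that the zeros of $\Delta$ cannot accumulate at a point $q_0\ne1$ of the unit circle. We use a quasi-analyticity argument of the Salinas--Korenblum type.

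Choose $\rho$ between $|z_J(q_0)|$ and $|z_{J+1}(q_0)|$. Let $f$ be holomorphic and uniformly close to $F(\cdot\,;q_0)$ on $|z|\le\rho+1$. The discriminant of its zeros in $|z|<\rho$ is a polynomial in the integrals $\oint_{|z|=\rho} z^kf'/f\,dz$. It is therefore a Lipschitz function of $f$.

Let $\Delta_n(q)$ be this discriminant for the $n$th partial sum of $F$. If $|q|\le1+1/n$ and $k\le n$, then $|q|^{k(k-1)/2}\le e^{k/2}$. Hence, for small $\eta$ and large $n$, both $\Delta_n$ and $\Delta_{n-1}$ are holomorphic in $\{|q-q_0|<2\eta,\ |q|<1+1/n\}$, and $|\Delta_n-\Delta_{n-1}|\le Ce^{-n}$ there. Cauchy's estimates in disks of radius $1/(2n)$ show that $\Delta=\lim\Delta_n$ is smooth on the convex set $\Omega=\{|q|\le1,\ |q-q_0|\le\eta\}$, with
\[
|\Delta^{(k)}|\le C^{k+1}k!+Ck!\sum_n(2n)^ke^{-n}\le C_1^{k+1}(k!)^2 .
\]
If the zeros of $\Delta$ accumulate at $q_0$, then all its derivatives vanish there. Taylor's formula gives $|\Delta(q)|\le C_1^{k+1}k!\,|q-q_0|^k$ for every $k$. Thus $|\Delta(q)|\le C\exp(-c/|q-q_0|)$ on $\Omega$, and the integral of $\log|\Delta|$ over an arc of the unit circle around $q_0$ equals $-\infty$. For a bounded holomorphic function this forces $\Delta\equiv0$, a contradiction.
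\end{proof}

\section{Two problems by A. Sokal on Taylor coefficients}

Near $q=0$ write
\[
w_j(q)=1+\sum_{n\ge1}a_{j,n}q^n,\qquad \frac1{w_j(q)}=1-\sum_{n\ge1}\widehat a_{j,n}q^n .
\]
Sokal conjectured that both series converge in $|q|<1$, and that $\widehat a_{j,n}\ge0$ for all $j$ and $n$. These are Conjectures~1 and~3 in~\cite{Kuz}. The latter implies the former, and Kuznetsov verified it for all $j$ and $n\le300$. Corollary~\ref{sep} proves the convergence for $j\ge J$. The sign conjecture, however, is false.

\begin{theorem}
For every sufficiently large $j$ there is an $n$ such that $\widehat a_{j,n}<0$.
\end{theorem}

\begin{proof}
Suppose that all $\widehat a_{j,n}$ are nonnegative for infinitely many $j\ge J$. Since $w_j>0$ on $(-1,1)$, we have $\sum_n\widehat a_{j,n}\le1$ for these $j$. Along a subsequence, the functions $1/w_j(e^{-X/j})$ and $1/w_j(-e^{-X/j})$ then converge locally uniformly in $\Re X>0$. Denote their limits by $\psi_1$ and $\psi_2$. Nonnegativity of the coefficients gives
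\begin{equation}\label{major}
|\psi_2''(X)|\le|\psi_1''(\Re X)| .
\end{equation}

To find $\psi_m$ for $m=1,2$, take $\varphi\in(\pi/m-\pi/4,\pi/m)$ and put
\[
W_*=\varphi\bigl(\cot(\pi/m-\varphi)+i\bigr),\qquad L=\log|W_*|+\Re W_* .
\]
Let $W(y)$ solve $\log W+W=L+iy$ with $W(0)>0$. Then $W(\pi/m)=W_*$, and $|\arg W|<\pi/4$ for $|y|\le\pi/m$. Hence $\Re(W+W^2/2)>0$ for these $y$.

Let $q=(-1)^{m-1}e^{-t}$ and $r=e^L/t$, where $t\to+0$. Then $t\nu(y)\to W(y)$, and the interval of Lemma~\ref{range} contains $[-\pi/m,\pi/m]$. So \eqref{two} applies. Outside $m$ rays, the subharmonic functions $t\log|F|$ converge to $\Re(W+W^2/2)$, evaluated at the point $y_k$ nearest to $0$. They are bounded above by $t|z|$. Hence their circular means, which are convex in $L$, converge together with their derivatives. By Jensen's formula,
\[
t\,n(r)\to\frac m{2\pi}\int_{-\pi/m}^{\pi/m}\Re W\,dy
=\frac m\pi\Im\Bigl(W_*+\frac{W_*^2}2\Bigr)
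=\frac m\pi\varphi\bigl(1+\varphi\cot(\pi/m-\varphi)\bigr)=:X(\varphi).
\]
Here $dX/dL=m\varphi/\pi>0$. Taking $t=X(\varphi)/j$, we conclude that $t|z_j|\to e^L$. Therefore
\begin{equation}\label{psi}
\psi_m=Xe^{X-L},\qquad \frac{d}{dX}\log\psi_m=1+\frac1X-\frac{\pi}{m\varphi}.
\end{equation}
The function $X(\varphi)$ is positive and analytic on $(0,\pi/m)$, with positive derivative. So \eqref{psi} holds on this whole interval.

For $m=1$, the function $X=\varphi(1-\varphi\cot\varphi)/\pi$ has a triple zero at $\varphi=0$, and $L=\log(\varphi/\sin\varphi)-\varphi\cot\varphi$ is even and analytic there. Thus $\psi_1=eX+O(X^{5/3})$ is a convergent series in powers of $X^{1/3}$, and $\psi_1''(\eta)=O(\eta^{-1/3})$ as $\eta\to+0$.

For $m=2$ we have
\[
X=\tfrac2\pi\varphi(1+\varphi\tan\varphi),\qquad
\psi_2=\tfrac2\pi(\cos\varphi+\varphi\sin\varphi)e^{X-\varphi\tan\varphi},\qquad
X(is)=\tfrac{2i}\pi s(1-s\tanh s).
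\]
Let $s_0>0$ be the first critical point of $s(1-s\tanh s)$. Then $X_0=X(is_0)$ is imaginary and nonzero. The inverse function $\varphi(X)$ continues along the right side of the segment $[0,X_0)$ and into a right half-disk centred at $X_0$. There $\varphi-is_0$ is asymptotic to a nonzero multiple of $(X-X_0)^{1/d}$ with $d\ge2$, while $\psi_2$ has a nonzero limit at $X_0$. Differentiating \eqref{psi}, we find
\[
|\psi_2''(X_0+\eta)|\ge c\,\eta^{-1/2}\qquad(\eta\to+0).
\]
This contradicts \eqref{major}.
\end{proof}

The weaker conjecture that $a_{j,n}\ge0$ is not affected by this argument.

\end{document}
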